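\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mt}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\scr}[1]{\mathcal{#1}}
\newcommand{\sse}{\subseteq}
\newcommand{\es}{\varnothing}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cont}{\mathfrak{c}}
\def\juhasz{Juh\'asz}
\def\szent{Szentmikl\'ossy}
\def\sapirovskii{\v{S}apirovski\u{\i}}
\def\arhangelskii{Arhangel$'$ski\u{\i}}

\begin{document}

\title[Discrete covers of compacta]{On discrete covers of compacta, the weak tightness, and the dispersion character}
\author{Claude}
\date{Autonomous unpublished manuscript}

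\begin{abstract}
\juhasz~and \szent~asked whether $dis(X)\geq\Delta(X)$ for every compactum $X$, where $dis(X)$ is the least number of discrete subspaces that cover $X$ and $\Delta(X)$ is the least size of a non-empty open set. We answer this in the negative in ZFC by constructing a compactum with $dis(X)=\cont<\Delta(X)$ (Example~\ref{exc}). The possible gap is controlled by Carlson's weak tightness $wt(X)$. Using saturated sets we show that $\Delta(X)\leq\min\{dis(X)^{wt(X)},2^{dis(X)}\}$ for any compactum, and that $\Delta(X)\leq dis(X)$ if $wt(X)=\omega$. Both upper bounds are attained by a compactum of tightness $\omega_1$. We also show that $dis(X)=|X|$ for any power homogeneous compactum without isolated points. These results answer, in addition, three questions of Spadaro.
\end{abstract}

\maketitle

\section{Introduction.}

In 2007 \juhasz~and van Mill~\cite{JVM2007} began the study of $dis(X)$, the least infinite cardinal $\kappa$ such that the space $X$ is a union of $\kappa$-many discrete subspaces. They asked whether $dis(X)\geq\cont$ for every compactum without isolated points. Gruenhage~\cite{Gru} proved that this is so, by showing that perfect maps do not raise $dis(X)$. Building on a lemma of Gruenhage, \juhasz~and \szent~then obtained the following strengthening of the \v{C}ech--Posp\'{\i}\v{s}il theorem.

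\begin{theorem}[\juhasz, \szent~\cite{JS2008}]\label{js}
Let $X$ be a compactum and $\kappa$ an infinite cardinal. If no point of $X$ has a local base of cardinality less than $\kappa$, then $dis(X)\geq 2^\kappa$.
\end{theorem}

Recall that the \emph{dispersion character} $\Delta(X)$ is the least cardinality of a non-empty open subset of $X$. The hypothesis of Theorem~\ref{js} also gives $\Delta(X)\geq 2^\kappa$, and this led to the following problem.

\begin{question}[\juhasz, \szent~\cite{JS2008}]\label{jsq}
Is $dis(X)\geq\Delta(X)$ for every compactum $X$?
\end{question}

The strongest earlier results known to us are those of Spadaro. In~\cite{Spa2009a} he proved the inequality for Baire metric spaces and gave non-compact Baire spaces for which it fails. In~\cite{Spa2009b} he proved it for several classes of compacta.

\begin{theorem}[Spadaro~\cite{Spa2009b}]\label{spadaro}
Let $X$ be a compactum.
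\begin{enumerate}
\item If $X$ is hereditarily collectionwise Hausdorff, polyadic, Gul$'$ko, or homogeneous, then $dis(X)\geq\Delta(X)$.
\item If $X$ is power homogeneous then $\Delta(X)\leq 2^{dis(X)}$, and under GCH also $dis(X)\geq\min\{\Delta(X),\aleph_\omega\}$.
\end{enumerate}
\end{theorem}

He asked there whether the inequality holds for Corson compacta, for compacta with a dense Baire metrizable subspace, and for power homogeneous compacta.

We answer Question~\ref{jsq} with a space built from a tree, and we bound the possible gap through the \emph{weak tightness} $wt(X)\leq t(X)$ of Carlson~\cite{Car2017}, which grew out of work of \juhasz~and van Mill~\cite{JVM2018} (see Definition~\ref{wt}). The idea in those papers is to saturate a set with respect to a cover of the space, so that the closure of the set can be controlled one member of the cover at a time. We work with two covers. Closing off against a cover by discrete sets produces an open set of small density. Saturating against a cover that witnesses $wt(X)$ then bounds the network weight of that open set, and with it the size of its discrete subspaces. The resulting bound turns out to be exact.

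\begin{mt}\leavevmode
\begin{enumerate}
\item[(a)] If $X$ is a compactum then $\Delta(X)\leq\min\{dis(X)^{wt(X)},2^{dis(X)}\}$. If $wt(X)=\omega$ then $\Delta(X)\leq dis(X)$.
\item[(b)] If $\lambda$ is an uncountable regular cardinal and $\kappa$ is an infinite cardinal with $\kappa^{<\lambda}=\kappa$, then there is a zero-dimensional compactum $X$ with a dense completely metrizable subspace such that $dis(X)=\kappa$, $t(X)=\lambda$, and $\Delta(X)=\kappa^\lambda$.
\end{enumerate}
\end{mt}

This has a number of consequences. First, Question~\ref{jsq} has a negative answer in ZFC, already with $dis(X)=\cont$ (Example~\ref{exc}). The same space answers Spadaro's question on dense metrizable subspaces.

Second, the inequality of \juhasz~and \szent~holds for all countably tight compacta, which answers Spadaro's question on Corson compacta (Corollary~\ref{corson}). Tightness $\omega_1$ is enough for it to fail, and to fail by the largest possible amount (Example~\ref{exbeth}).

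Third, when $\kappa^\omega=\kappa$, the inequality holds for all compacta with $dis(X)=\kappa$ and tightness at most $\tau$ if and only if $\kappa^\tau=\kappa$ (Corollary~\ref{iff}).

Finally, by a separate argument, we show in Theorem~\ref{ph} that $dis(X)=|X|$ for every power homogeneous compactum without isolated points. This answers the last of the three questions above.

The plan of the paper is as follows. In \S2 we carry out the closing-off argument for discrete covers. In \S3 we bring in saturated sets and complete the proof of (a). Part (b) is proved in \S4, and \S5 treats power homogeneous compacta.

All spaces are Hausdorff, and a \emph{compactum} is a non-empty compact Hausdorff space. The cardinal functions $d$, $w$, $nw$, $t$, and $\chi$ take only infinite values. Standard facts about them can be found in~\cite{Engelking} and~\cite{Juhasz}.

\section{A closing-off argument for discrete covers.}

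In this section we show that a compactum covered by $\kappa$-many discrete subspaces has a non-empty open set of density at most $\kappa$. We start with the observation that will turn such information into a bound on $\Delta(X)$.

\begin{proposition}\label{count}
If $Y$ is a subspace of $X$ then $|Y|\leq dis(X)\cdot nw(Y)$.
\end{proposition}

\begin{proof}
$Y$ is a union of $dis(X)$-many discrete subspaces, and each of them has cardinality at most $nw(Y)$.
\end{proof}

If $D\sse X$ is discrete then every point of $D$ is isolated in $\cl{D}$. Hence $\cl{D}\setminus D$ is closed in $X$.

\begin{definition}\label{P}
Given a compactum $X$, fix a cover $\scr{D}$ of $X$ by discrete subspaces with $|\scr{D}|\leq dis(X)$, and let
$$\scr{E}=\{\cl{D}:D\in\scr{D}\}\cup\{\cl{D}\setminus D:D\in\scr{D}\}.$$
For a family $\scr{F}$ of closed subsets of $X$, let $P(\scr{F})$ be the union of all \emph{finite} sets of the form $\bigcap\scr{H}$, where $\scr{H}$ is a non-empty finite subfamily of $\scr{F}\cup\scr{E}$.
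\end{definition}

Note that $|P(\scr{F})|\leq dis(X)$ whenever $|\scr{F}|\leq dis(X)$. Note also that if $\scr{F}_0\sse\scr{F}_1\sse\cdots$, then $P(\bigcup_n\scr{F}_n)=\bigcup_nP(\scr{F}_n)$.

The next lemma is a form of the lemma of Gruenhage~\cite{Gru} that lies behind Theorem~\ref{js}, and we claim no originality for it. We give a proof because we need the explicit set $P(\scr{F})$.

\begin{lemma}\label{meet}
Let $X$ be a compactum and $\scr{F}$ a family of closed subsets of $X$. If $\scr{F}'\sse\scr{F}$ and $\bigcap\scr{F}'\neq\es$, then $P(\scr{F})\cap\bigcap\scr{F}'\neq\es$.
\end{lemma}

\begin{proof}
By Zorn's Lemma, extend $\scr{F}'$ to a family $\scr{M}\sse\scr{F}'\cup\scr{E}$ that is maximal with respect to the finite intersection property. By compactness there is $x\in\bigcap\scr{M}$. Choose $D\in\scr{D}$ with $x\in D$.

Since $x\in\cl{D}$, maximality gives $\cl{D}\in\scr{M}$. Since $x\notin\cl{D}\setminus D$, we have $\cl{D}\setminus D\notin\scr{M}$. By maximality again, there is a finite $\scr{H}\sse\scr{M}$ such that $\bigcap\scr{H}$ misses $\cl{D}\setminus D$, and we may assume $\cl{D}\in\scr{H}$. Then $\bigcap\scr{H}$ is a compact subset of the discrete set $D$, so it is finite. It contains $x$, and therefore $x\in P(\scr{F})\cap\bigcap\scr{F}'$.
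\end{proof}

\begin{theorem}\label{density}
Every compactum $X$ has a non-empty open subset $U$ such that $d(U)\leq dis(X)$.
\end{theorem}

\begin{proof}
Suppose not. We define non-empty open sets $U_n$ for $n<\omega$, starting with $U_0=X$. Given $U_0,\dots,U_n$, let $P_n=P(\{\cl{U_0},\dots,\cl{U_n}\})$. As $|P_n|\leq dis(X)<d(U_n)$, the open set $U_n\setminus\cl{P_n}$ is non-empty. Choose a non-empty open set $U_{n+1}$ with $\cl{U_{n+1}}\sse U_n\setminus\cl{P_n}$.

Let $\scr{F}=\{\cl{U_n}:n<\omega\}$. Then $\bigcap\scr{F}$ is non-empty by compactness, and it misses $\bigcup_nP_n=P(\scr{F})$. This contradicts Lemma~\ref{meet}.
\end{proof}

It follows that the first bound in Theorem~\ref{spadaro}(2) needs no homogeneity assumption.

\begin{corollary}\label{exp}
If $X$ is a compactum then $\Delta(X)\leq 2^{dis(X)}$.
\end{corollary}

\begin{proof}
Let $U$ be as in Theorem~\ref{density}. As $U$ is regular, $nw(U)\leq w(U)\leq 2^{d(U)}\leq 2^{dis(X)}$. Apply Proposition~\ref{count}.
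\end{proof}

\section{Bounds using the weak tightness.}

We now sharpen Corollary~\ref{exp}. For a cardinal $\tau$ and $A\sse X$, write $cl_\tau A=\bigcup\{\cl{B}:B\in[A]^{\leq\tau}\}$.

\begin{definition}[\cite{Car2017}, \cite{JVM2018}]\label{wt}
The \emph{weak tightness} $wt(X)$ is the least infinite cardinal $\tau$ such that $X$ has a cover $\scr{C}$ of size at most $2^\tau$ whose members $C$ satisfy $t(C)\leq\tau$ and $cl_{2^\tau}C=X$. Such a cover is said to \emph{witness} $wt(X)$. A set $S\sse X$ is $\scr{C}$-\emph{saturated} if $S\sse\cl{S\cap C}$ for each $C\in\scr{C}$.
\end{definition}

The cover $\{X\}$ shows that $wt(X)\leq t(X)$. Consistently the inequality is strict for some compacta~\cite{BC}. Any union of $\scr{C}$-saturated sets is $\scr{C}$-saturated.

The following lemma collects what we need from the method of~\cite{JVM2018} and~\cite{Car2017}. We include the short proof.

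\begin{lemma}[\juhasz, van Mill~\cite{JVM2018}; Carlson~\cite{Car2017}]\label{sat}
Let $X$ be regular, let $\tau=wt(X)$, and let $\scr{C}$ witness $wt(X)$.
\begin{enumerate}
\item Each $x\in X$ belongs to a $\scr{C}$-saturated set $S(x)$ with $|S(x)|\leq 2^\tau$.
\item If $S$ is $\scr{C}$-saturated, $V$ is open, and $x\in V\cap\cl{S}$, then $x\in\cl{B}$ for some $B\in[S\cap V]^{\leq\tau}$.
\item If $\kappa$ is infinite and $A\in[X]^{\leq\kappa}$, then $nw(\cl{A})\leq\kappa^\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $y\in X$ and $C\in\scr{C}$ fix $A(y,C)\in[C]^{\leq 2^\tau}$ with $y\in\cl{A(y,C)}$. Let $A_0=\{x\}$ and $A_{n+1}=\bigcup\{A(y,C):y\in A_n,\ C\in\scr{C}\}$. Then $S(x)=\bigcup_nA_n$ is as required.

(2) Choose $C\in\scr{C}$ with $x\in C$. As $\cl{S}=\cl{S\cap C}$, the point $x$ is in the closure of $S\cap V\cap C$. Now use $t(C)\leq\tau$.

(3) The set $S=\bigcup_{x\in A}S(x)$ is $\scr{C}$-saturated, contains $A$, and has size at most $\kappa\cdot 2^\tau$. By (2) and regularity, $\{\cl{B}:B\in[S]^{\leq\tau}\}$ is a network for $\cl{S}$. It has at most $(\kappa\cdot2^\tau)^\tau=\kappa^\tau$ members.
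\end{proof}

\begin{theorem}\label{wtbound}
If $X$ is a compactum then $\Delta(X)\leq dis(X)^{wt(X)}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{density} there are a non-empty open set $U$ and a set $A$ with $|A|\leq dis(X)$ and $U\sse\cl{A}$. By Lemma~\ref{sat}(3), $nw(U)\leq dis(X)^{wt(X)}$. Apply Proposition~\ref{count}.
\end{proof}

When $wt(X)=\omega$ this gives $\Delta(X)\leq dis(X)^\omega$. To remove the exponent we need two more lemmas. Recall that $\{x_\alpha:\alpha<\rho\}$ is a \emph{free sequence} if, for every $\alpha<\rho$, the sets $\{x_\beta:\beta<\alpha\}$ and $\{x_\beta:\alpha\leq\beta<\rho\}$ have disjoint closures. By a theorem of \arhangelskii, the tightness of a compactum is the supremum of the cardinalities of its free sequences (see~\cite{Juhasz}).

\begin{lemma}\label{tight}
If $X$ is a compactum then $t(X)\leq 2^{wt(X)}$.
\end{lemma}

\begin{proof}
Let $\tau=wt(X)$, let $\scr{C}$ witness $wt(X)$, and put $\rho=(2^\tau)^+$. Suppose $t(X)\geq\rho$. Then there is a free sequence $\{x_\alpha:\alpha<\rho\}$. For $\alpha<\rho$ let
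$$Y_\alpha=\cl{\{x_\beta:\beta<\alpha\}},\qquad Z_\alpha=\cl{\{x_\beta:\alpha\leq\beta<\rho\}},\qquad S_\alpha=\bigcup_{\beta<\alpha}S(x_\beta).$$
Thus $Y_\alpha\cap Z_\alpha=\es$ and $Y_\alpha\sse\cl{S_\alpha}$, and $S_\alpha$ is a $\scr{C}$-saturated set of size at most $2^\tau$.

The set $E$ of ordinals below $\rho$ of cofinality $\tau^+$ is stationary in $\rho$. For $\alpha\in E$ use compactness to choose $y_\alpha\in\bigcap_{\beta<\alpha}(Y_\alpha\cap Z_\beta)$. By Lemma~\ref{sat}(2), $y_\alpha$ is in the closure of a subset of $S_\alpha$ of size at most $\tau$. As $cf(\alpha)=\tau^+$, it follows that $y_\alpha\in\cl{S_\beta}$ for some $\beta<\alpha$. By the Pressing Down Lemma there are a single $\beta<\rho$ and $E'\in[E]^\rho$ such that $y_\alpha\in\cl{S_\beta}$ for all $\alpha\in E'$.

By Lemma~\ref{sat}(3), $\cl{S_\beta}$ has a network $\scr{N}$ with $|\scr{N}|\leq 2^\tau$. For $\alpha\in E'$ choose $N_\alpha\in\scr{N}$ with $y_\alpha\in N_\alpha\sse X\setminus Z_\alpha$. If $\alpha<\gamma$ are in $E'$ then $y_\gamma\in Z_\alpha$, so $N_\gamma\neq N_\alpha$. Hence $|\scr{N}|\geq\rho$, a contradiction.
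\end{proof}

The second lemma rests on a classical theorem, of which a generalization is proved in~\cite{JS2008b}.

\begin{theorem}[\sapirovskii~\cite{Sap1980}]\label{sap}
Every compactum $X$ has a $\pi$-base $\scr{B}$ such that each point of $X$ lies in at most $t(X)$-many members of $\scr{B}$.
\end{theorem}

The tree below is modeled on the one Spadaro~\cite{Spa2009b} builds from cellular families. We use the $\pi$-base of Theorem~\ref{sap} in their place.

\begin{lemma}\label{branch}
Let $X$ be a compactum without isolated points and let $\delta$ be the least density of a non-empty open subset of $X$. Then $\delta^\omega\leq dis(X)\cdot t(X)^\omega$.
\end{lemma}

\begin{proof}
Let $\scr{B}$ be as in Theorem~\ref{sap}. If $V$ is open and non-empty, the members of $\scr{B}$ whose closures lie in $V$ form a $\pi$-base for $V$, so there are at least $\delta$ of them. We can therefore choose sets $B_s$, for the finite sequences $s$ of ordinals below $\delta$, as follows: $B_\es=X$, and for each $s$ the sets $B_{s^\frown\xi}$, $\xi<\delta$, are distinct members of $\scr{B}$ with closures contained in $B_s$.

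Let $\scr{F}$ be the family of all $\cl{B_s}$. By Theorem~\ref{density}, $|\scr{F}|\leq\delta\leq dis(X)$, and so $|P(\scr{F})|\leq dis(X)$. For $f:\omega\to\delta$ the set
$$Z_f=\bigcap_{n<\omega}\cl{B_{f\rest n}}=\bigcap_{n<\omega}B_{f\rest n}$$
is non-empty. By Lemma~\ref{meet} it contains a point of $P(\scr{F})$.

For $x\in X$ the set $\{s:x\in B_s\}$ is a tree in which every node has at most $t(X)$ immediate successors. This tree has at most $t(X)^\omega$ infinite branches, so $x\in Z_f$ for at most $t(X)^\omega$ functions $f$. Hence $\delta^\omega\leq|P(\scr{F})|\cdot t(X)^\omega\leq dis(X)\cdot t(X)^\omega$.
\end{proof}

\begin{theorem}\label{wct}
If $X$ is a compactum and $wt(X)=\omega$, then $\Delta(X)\leq dis(X)$.
\end{theorem}

\begin{proof}
We may assume that $X$ has no isolated points, since otherwise $\Delta(X)=1$. Then $dis(X)\geq\cont$ by Theorem~\ref{js}, and $t(X)\leq\cont$ by Lemma~\ref{tight}. Let $U$ be a non-empty open set of least density $\delta$. By Lemmas~\ref{sat}(3) and~\ref{branch},
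$$nw(U)\leq\delta^\omega\leq dis(X)\cdot\cont^\omega=dis(X).$$
Proposition~\ref{count} now gives $|U|\leq dis(X)$.
\end{proof}

Together, Corollary~\ref{exp} and Theorems~\ref{wtbound} and~\ref{wct} prove part (a) of the Main Theorem. As Corson compacta are countably tight, we also have the following.

\begin{corollary}\label{corson}
If $X$ is a countably tight compactum, in particular if $X$ is a Corson compactum, then $dis(X)\geq\Delta(X)$.
\end{corollary}

\section{Compacta with $dis(X)<\Delta(X)$.}

The results above place constraints on a counterexample. Some open set must have a small dense subset and a large discrete subspace, and by Lemma~\ref{sat}(3) the points of the latter should be limits of long sequences only. We first build a compactum $K$ with this feature, using the familiar interval topology on a tree. We then repeat $K$ inside each of its own isolated points.

The plan of placing a large discrete set at each node of a tree of height $\omega$ was used by Spadaro~\cite{Spa2009a}, adapting a space of Bailey and Gruenhage, to get a non-compact Baire space with $dis(X)<\Delta(X)$. The point here is that this can be done within a compactum, while adding only few discrete sets to the cover.

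For the next two results fix an uncountable regular cardinal $\lambda$ and an infinite cardinal $\kappa$ with $\kappa^{<\lambda}=\kappa$. Observe that $\lambda\leq\kappa$ and $\kappa^\omega=\kappa$.

\begin{lemma}\label{K}
There is a zero-dimensional compactum $K$ with a dense set $I$ of isolated points such that $|I|=\kappa$, $|K|=|K\setminus I|=\kappa^\lambda$, $dis(K)\leq\lambda$, and $t(K)=\lambda$.
\end{lemma}

\begin{proof}
For $\alpha\leq\lambda$ let $T_\alpha$ be the set of functions from $\alpha$ to $\kappa$, and let $T=\bigcup_{\alpha\leq\lambda}T_\alpha$. For $u\in T_\alpha$ let $L_u=\{u\rest\beta:\beta\leq\alpha\}$. Let $K=T\cup\{\infty\}$, with the topology generated by the sets $L_u$ and $K\setminus L_u$ for $u\in T$. The clopen sets $L_u$ separate the points of $K$, so $K$ is Hausdorff and zero-dimensional.

Any $u,v\in T$ have a longest common initial segment $w$, and $L_u\cap L_v=L_w$. It follows that for $u\in T_\alpha$ the map $\beta\mapsto u\rest\beta$ is a homeomorphism from the ordinal space $\alpha+1$ onto $L_u$. So each $L_u$ is compact. The basic neighborhoods of $\infty$ are the complements of finite unions of sets $L_u$, and hence $K$ is compact.

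Each $L_u$ contains at most one point from each level $T_\alpha$. This has two consequences: every $T_\alpha$ is discrete, so that $dis(K)\leq\lambda$, and $\infty$ is in the closure of every infinite subset of a level.

Let $I$ be the union of the levels $T_\alpha$ for which $\alpha$ is $0$ or a successor ordinal. The points of $I$ are isolated. Also $I\cap L_u$ is dense in $L_u$ for each $u$, and $\infty\in\cl{T_1}$, so $I$ is dense in $K$. We have $|I|=\kappa^{<\lambda}=\kappa$. As $T_\lambda\sse K\setminus I$, we have $|K|=|K\setminus I|=\kappa^\lambda$.

Since $K$ contains a copy of $\lambda+1$ and $\lambda$ is regular, $t(K)\geq\lambda$. Each $u\in T$ has the neighborhood $L_u$ of size at most $\lambda$, so $t(u,K)\leq\lambda$. Finally, suppose $A\sse T$ and $\infty\in\cl{A}$. If $A$ meets some level in an infinite set, then $\infty$ is in the closure of a countable subset of $A$. Otherwise $|A|\leq\lambda$. Thus $t(K)=\lambda$.
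\end{proof}

We now prove part (b) of the Main Theorem. The space is obtained from $K^\omega$ by forgetting all coordinates that come after the first one outside $I$.

\begin{theorem}\label{space}
There is a zero-dimensional compactum $X$ with a dense completely metrizable subspace such that $dis(X)=\kappa$, $t(X)=\lambda$, and $\Delta(X)=|X|=\kappa^\lambda$.
\end{theorem}

\begin{proof}
Let $K$, $I$, and $\infty$ be as in Lemma~\ref{K} and its proof. Let $\Sigma=\bigcup_{n<\omega}I^n$, a set of size $\kappa$. For $s\in I^n$ let $W_s=\{k\in K^\omega:k\rest n=s\}$. As $I$ is a dense set of isolated points, the sets $W_s$ are clopen and form a $\pi$-base for $K^\omega$. Define $q:K^\omega\to K^\Sigma$ by
$$q(k)(s)=\begin{cases}k(n)&\text{if } s\in I^n\text{ and }k\in W_s,\\ \infty&\text{if }k\notin W_s.\end{cases}$$
Each coordinate of $q$ is continuous because $W_s$ is clopen. So $X=q[K^\omega]$ is a zero-dimensional compactum and $q:K^\omega\to X$ is a closed map.

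We describe the fibers of $q$. If $k\rest n\in I^n$ then $k(n)=q(k)(k\rest n)$. Therefore $q(k)$ determines the coordinates of $k$ recursively, up to and including the first one outside $I$ if there is one. Conversely, $q(k)$ depends only on these coordinates. It follows that $q$ is one-to-one on $I^\omega$, that $I^\omega$ is a union of fibers of $q$, and that each $W_s$ is a union of fibers of $q$. In particular each $q[W_s]$ is clopen in $X$.

Let $G=q[I^\omega]$, and for $s\in I^n$ let
$$Y_s=q[\{k\in W_s:k(n)\notin I\}].$$
Then $X=G\cup\bigcup_{s\in\Sigma}Y_s$. The map $x\mapsto x(s)$ is a continuous bijection from the compact set $Y_s$ onto $K\setminus I$, so it is a homeomorphism. The restriction of $q$ to $I^\omega=q^{-1}[G]$ is closed and one-to-one. Hence $G$ is homeomorphic to $I^\omega$, and so it is a dense completely metrizable subspace of $X$.

We compute $dis(X)$. The set $G$ has $\kappa^\omega=\kappa$ points, and each of the $\kappa$-many sets $Y_s$ is a union of $\lambda$-many discrete subspaces. Thus $dis(X)\leq\kappa$. Every non-empty open $U\sse X$ contains $q[W_s]$ for some $s\in\Sigma$, and hence contains the $\kappa$-many pairwise disjoint non-empty open sets $q[W_{s^\frown i}]$, $i\in I$. So $d(U)\geq\kappa$, and Theorem~\ref{density} gives $dis(X)\geq\kappa$.

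Next, a set $U$ as above contains $Y_s$, which has cardinality $\kappa^\lambda$. As $|X|\leq|K|^\omega=\kappa^\lambda$, we obtain $\Delta(X)=|X|=\kappa^\lambda$.

Finally, $t(K^\omega)=t(K)=\lambda$ by Malykhin's theorem on the tightness of products of compacta (see~\cite{Juhasz}). Continuous maps between compacta do not raise tightness. As $q$ maps $K^\omega$ onto $X$ and $x\mapsto x(\es)$ maps $X$ onto $K$, we have $t(X)=\lambda$.
\end{proof}

Combining this with Theorem~\ref{wtbound} gives an exact criterion.

\begin{corollary}\label{iff}
Let $\kappa$ and $\tau$ be infinite cardinals with $\kappa^\omega=\kappa$. The following are equivalent.
\begin{enumerate}
\item $\kappa^\tau=\kappa$.
\item Every compactum with $dis(X)=\kappa$ and $wt(X)\leq\tau$ satisfies $\Delta(X)\leq dis(X)$.
\item Every compactum with $dis(X)=\kappa$ and $t(X)\leq\tau$ satisfies $\Delta(X)\leq dis(X)$.
\end{enumerate}
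\end{corollary}

\begin{proof}
Theorem~\ref{wtbound} shows that (1) implies (2), and (2) implies (3) as $wt(X)\leq t(X)$. Suppose (1) fails and let $\lambda$ be the least cardinal with $\kappa^\lambda>\kappa$. Then $\omega<\lambda\leq\tau$ and $\kappa^{<\lambda}=\kappa$. Moreover $\lambda$ is regular, since otherwise $\kappa^\lambda=(\kappa^{<\lambda})^{cf(\lambda)}=\kappa^{cf(\lambda)}=\kappa$. The space of Theorem~\ref{space} shows that (3) fails.
\end{proof}

Two instances of Theorem~\ref{space} deserve to be singled out. Both exist in ZFC.

\begin{example}[$dis(X)=\cont<\Delta(X)$]\label{exc}
Let $\kappa=\cont$ and let $\lambda$ be the least cardinal with $\cont^\lambda>\cont$. As in the last proof, $\lambda$ is regular and uncountable and $\cont^{<\lambda}=\cont$. Theorem~\ref{space} gives a compactum with $dis(X)=\cont$ and $\Delta(X)=\cont^\lambda>\cont$. This answers Question~\ref{jsq}. By Theorem~\ref{js}, no counterexample has a smaller value of $dis(X)$.
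\end{example}

\begin{example}[$t(X)=\omega_1$ and $\Delta(X)=2^{dis(X)}$]\label{exbeth}
Let $\lambda=\omega_1$ and $\kappa=\beth_{\omega_1}$. As $\kappa$ is a strong limit cardinal of cofinality $\omega_1$, we have $\kappa^\omega=\kappa$ and $\kappa^{\omega_1}=2^\kappa$. The space $X$ of Theorem~\ref{space} has $t(X)=\omega_1$ and $dis(X)<\Delta(X)$, so $wt(X)=\omega_1$ by Theorem~\ref{wct}. Therefore
$$\Delta(X)=dis(X)^{wt(X)}=2^{dis(X)},$$
and both bounds in the Main Theorem are attained.

This $X$ is also a countable union of countably tight subspaces. Indeed, $G$ is metrizable, and for each $n$ the subspace $\bigcup_{s\in I^n}Y_s$ is a topological sum of copies of $K\setminus I$. In turn, $K\setminus I$ is the union of a first countable subspace and $T_{\omega_1}\cup\{\infty\}$, which is the one-point compactification of a discrete space. So Theorem~\ref{wct} would be false if the condition $cl_{2^\tau}C=X$ were omitted from Definition~\ref{wt}.
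\end{example}

\section{Power homogeneous compacta.}

A space $X$ is \emph{power homogeneous} if $X^\mu$ is homogeneous for some cardinal $\mu>0$. In this section we show that no such compactum is a counterexample to Question~\ref{jsq}, whatever its tightness. If all points have the same character this follows from Theorem~\ref{js} and \arhangelskii's bound $|X|\leq 2^{\chi(X)}$, as noted in~\cite{Spa2009b}. For the remaining case we use the following two results.

\begin{lemma}[\arhangelskii~\cite{Arh2005}]\label{closed}
If $X$ is a power homogeneous compactum and $\theta$ is an infinite cardinal, then $\{x\in X:\chi(x,X)\leq\theta\}$ is closed in $X$.
\end{lemma}

\begin{lemma}[Hajnal~\cite{Haj1961}]\label{free}
Let $\theta$ be an uncountable cardinal and let $b_\xi$ be a finite subset of $\theta$ for each $\xi<\theta$. Then there is $S\in[\theta]^\theta$ such that $\eta\notin b_\xi$ for all distinct $\xi,\eta\in S$.
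\end{lemma}

The next lemma combines two familiar techniques. One is the study of a homeomorphism of $X^\mu$ followed by a projection, as in~\cite{Arh2005} and~\cite{AVR2007}. The other is the way Cantor cubes are found inside dyadic compacta, as in~\cite{Hag1975}.

\begin{lemma}\label{cube}
Let $X$ be a power homogeneous compactum, and let $y,z\in X$ satisfy $\omega\leq\chi(z,X)<\chi(y,X)=\theta$. Then $X$ contains a copy of the Cantor cube $\{0,1\}^\theta$.
\end{lemma}

\begin{proof}
Let $X^\mu$ be homogeneous and let $e\in X^\mu$ be the point with all coordinates equal to $z$. Composing a homeomorphism of $X^\mu$ with a projection, we obtain a continuous open map $r:X^\mu\to X$ with $r(e)=y$. By the \emph{support} of $p\in X^\mu$ we mean the set $\{i<\mu:p(i)\neq z\}$.

We claim that for every $A\in[\mu]^{<\theta}$ there is a point $p$, with finite support disjoint from $A$, such that $r(p)\neq y$. Suppose this fails for $A$, and let $H=\{p\in X^\mu:p\rest A=e\rest A\}$. The points of $H$ with finite support are dense in $H$, so $r[H]=\{y\}$. Let $\scr{V}$ be a local base of open sets at $z$ with $|\scr{V}|<\theta$. By compactness, the sets
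$$\{p\in X^\mu:p(i)\in V\text{ for all }i\in a\},\qquad a\in[A]^{<\omega},\ V\in\scr{V},$$
form a neighborhood base at $H$. As $r$ is continuous and open, their images form a local base at $y$. This base has fewer than $\theta$ members, a contradiction.

Using the claim, choose recursively points $p_\xi$ for $\xi<\theta$, with pairwise disjoint finite supports $a_\xi$, such that $r(p_\xi)\neq y$. Define $\phi:\{0,1\}^\theta\to X^\mu$ by letting $\phi(u)(i)=p_\xi(i)$ if $i\in a_\xi$ and $u(\xi)=1$, and $\phi(u)(i)=z$ otherwise. Then $\phi$ is continuous, and so is $g=r\circ\phi$.

The map $g$ sends the zero function to $y$, and sends the characteristic function of $\{\xi\}$ to $r(p_\xi)\neq y$. By continuity there is a finite $b_\xi\sse\theta$, with $\xi\in b_\xi$, such that $g(u)\neq g(v)$ whenever $u$ vanishes on $b_\xi$, $v$ vanishes on $b_\xi\setminus\{\xi\}$, and $v(\xi)=1$. Let $S$ be given by Lemma~\ref{free}, and let $Q$ be the set of all $u\in\{0,1\}^\theta$ that vanish outside $S$.

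Suppose $u,v\in Q$ are distinct, say $u(\xi)=0$ and $v(\xi)=1$. Then $\xi\in S$ and $b_\xi\cap S=\{\xi\}$, so $g(u)\neq g(v)$. Thus $g$ is one-to-one on the compact set $Q$, which is homeomorphic to $\{0,1\}^\theta$.
\end{proof}

\begin{theorem}\label{ph}
If $X$ is a power homogeneous compactum without isolated points, then $dis(X)=|X|$. Consequently $dis(X)\geq\Delta(X)$ for every power homogeneous compactum.
\end{theorem}

\begin{proof}
Let $\kappa=dis(X)$ and $\Theta=\{\chi(x,X):x\in X\}$. We show that $2^\theta\leq\kappa$ for all $\theta\in\Theta$. If $\theta=\min\Theta$ this is Theorem~\ref{js}. Otherwise $X$ contains a copy of $\{0,1\}^\theta$ by Lemma~\ref{cube}, and we apply Theorem~\ref{js} to this copy. In particular $|\Theta|\leq\kappa$.

For $\theta\in\Theta$ let $F_\theta=\{x\in X:\chi(x,X)\leq\theta\}$. By Lemma~\ref{closed}, $F_\theta$ is a compactum of character at most $\theta$, so $|F_\theta|\leq2^\theta\leq\kappa$. As $X=\bigcup_{\theta\in\Theta}F_\theta$, we have $|X|\leq\kappa$. The reverse inequality holds because $X$ is infinite. The last assertion follows, since $\Delta(X)=1$ for a space with an isolated point.
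\end{proof}

Two problems are left open by our results. Spadaro~\cite{Spa2009b} proved that $dis(X)\geq\Delta(X)$ for hereditarily normal compacta, provided that $2^\kappa<2^{\kappa^+}$ for all $\kappa$, and he asked the following. By Theorem~\ref{wct}, a counterexample would have uncountable weak tightness.

\begin{question}[Spadaro~\cite{Spa2009b}]
Is it provable in ZFC that $dis(X)\geq\Delta(X)$ for every hereditarily normal compactum?
\end{question}

If $2^{<\cont}=\cont$, then the space of Example~\ref{exc} attains the bound of Corollary~\ref{exp}. We do not know whether this assumption is needed.

\begin{question}
Is there in ZFC a compactum with $dis(X)=\cont$ and $\Delta(X)=2^\cont$?
\end{question}

\end{document}
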